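\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\nH}{\nabla\!_H}
\newcommand{\DH}{\Delta_H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Second order estimates on convex domains]{Second order estimates for sub-Laplacians on convex domains of step-two Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for the sub-Laplacian on an arbitrary bounded convex domain of a Carnot group of step two. We prove that, for $1<p\le 2$, the horizontal Hessian of the solution is controlled in $L^p$ by the datum, with a constant that does not depend on the domain. The boundary need not be smooth, and nothing is assumed about its characteristic points. This extends the Euclidean theorems of Kadlec, Adolfsson and Fromm. The estimate fails for $p>2$, and it fails in the Engel group, which has step three.

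The main step is a bound for the vertical derivatives, which holds for all $1<p<\infty$. In the Heisenberg group $\bH^n$, $n\ge2$, we also find the best constant for $p=2$: on every convex domain it is the same as on the whole group.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Kadlec \cite{Kadlec} (see also \cite{Talenti,Grisvard}) asserts that, if $\Omega\subset\R^d$ is bounded and convex, the solution $u\in H^1_0(\Omega)$ of $-\Delta u=f$ satisfies
\begin{equation}\label{eq:kadlec}
 \int_\Omega |D^2u|^2\le\int_\Omega f^2,\qquad \forall f\in L^2(\Omega).
\end{equation}
No smoothness of $\partial\Omega$ is needed. The proof is an integration by parts, in which convexity gives a sign to the boundary term. Adolfsson \cite{Adolfsson} and Fromm \cite{Fromm} extended the estimate to $L^p$, $1<p\le2$, and the latter obtained the weak type $(1,1)$.

Here we consider the same problem in a Carnot group $\G$ of step two. In exponential coordinates, this is $\R^m\times\R^k$ with the product
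\begin{equation}\label{eq:law}
 (x,t)(x',t')=\big(x+x',\,t+t'+\tfrac12 b(x,x')\big),
\end{equation}
where $b:\R^m\times\R^m\to\R^k$ is a skew-symmetric bilinear map whose values span $\R^k$, $k\ge1$. The horizontal vector fields and the sub-Laplacian are
\begin{equation}\label{eq:fields}
 X_i=\partial_{x_i}+\tfrac12 b(x,e_i)\cdot\partial_t,\quad i=1,\dots,m,\qquad \DH=\sum_{i=1}^mX_i^2 .
\end{equation}
We write $\nH u=(X_iu)_i$ for the horizontal gradient, $\nH^2u=(X_iX_ju)_{i,j}$ for the full horizontal Hessian, and $Tu=(\partial_{t_1}u,\dots,\partial_{t_k}u)$ for the vertical gradient. Convexity is always meant in the usual sense of $\R^{m+k}$. It is preserved by the left translations and the dilations of $\G$.

Interior $L^p$ estimates for $\nH^2u$ go back to Folland \cite{Folland}. At the boundary, the difficulty comes from the \emph{characteristic points}, where all the $X_i$ are tangent to $\partial\Omega$. Away from them, solutions on smooth domains are smooth by Kohn and Nirenberg \cite{KN} and Derridj \cite{Derridj}, and Schauder estimates are known \cite{Jerison,BCC,BGM}. However, Jerison \cite{Jerison} showed that at a characteristic point of a real analytic boundary a solution may be merely H\"older continuous. Convexity does not exclude such points: every smooth bounded convex domain of the Heisenberg group has some.

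First order estimates are known to survive under convexity or outer ball conditions. Lipschitz bounds for the Green function were obtained by Lanconelli and Uguzzoni \cite{LU} and by Capogna, Garofalo and Nhieu \cite{CGN02,CGN08}. Garofalo and Vassilev \cite{GV} bounded the horizontal gradient and the derivative along dilations near the characteristic set of smooth domains, under convexity and starlikeness assumptions.

For second derivatives, the closest earlier work is due to Garofalo \cite[Theorems 1.6 and 1.8]{Garofalo}. On $C^2$ domains with non-negative horizontal mean curvature, he used a Bochner identity to bound the Hessian in $L^2$ by $\DH u$ and by the commutators $[X_i,X_j]u$. He then controlled the commutators through a Rellich identity, under further hypotheses on the boundary which hold for gauge balls. These are a priori estimates for functions assumed to be regular up to the boundary, and the second one depends on the domain. To our knowledge, the validity of \eqref{eq:kadlec} on general convex domains, up to a constant, was open even in the first Heisenberg group.

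We settle this question in all groups of step two. Let $S^{1,p}_0(\Omega)$ be the closure of $C^\infty_c(\Omega)$ for the norm $\|u\|_{L^p}+\|\nH u\|_{L^p}$.

\begin{thm}\label{thm:main}
Let $\G$ be a Carnot group of step two, let $\Omega\subset\G$ be bounded, open and convex, and let $1<p\le2$. For every $f\in L^p(\Omega)$ there is a unique $u\in S^{1,p}_0(\Omega)$ with $-\DH u=f$, and
\begin{equation}\label{eq:main}
 \|\nH^2u\|_{L^p(\Omega)}\le C_p\|f\|_{L^p(\Omega)} .
\end{equation}
Moreover, if $f\in L^2(\Omega)$, then
\begin{equation}\label{eq:weak}
 \big|\{|\nH^2u|>\lambda\}\big|\le \frac{C_1}{\lambda}\|f\|_{L^1(\Omega)},\qquad\forall\lambda>0 .
\end{equation}
The constants depend only on $\G$ and $p$.
\end{thm}

Neither the restriction on $p$ nor the one on the step can be dropped.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item[i.] Let $\G$ have step two and let $p>2$. There are a bounded open convex set $\Omega$ and $f\in L^\infty(\Omega)$ such that the solution does not satisfy $\nH^2u\in L^p(\Omega)$.
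\item[ii.] In the Engel group, there is no $C$ such that $\|\nH^2u\|_{L^2(\Omega)}\le C\|\DH u\|_{L^2(\Omega)}$ for all bounded open sets $\Omega$ that are convex in exponential coordinates and all $u\in C^\infty(\overline\Omega)$ vanishing on $\partial\Omega$.
\end{enumerate}
\end{prop}

\subsection{Vertical derivatives and best constants}

The integration by parts behind \eqref{eq:kadlec} produces in $\G$ the additional term $\sum\|[X_i,X_j]u\|_{L^2}^2$, with the wrong sign. It has the same homogeneity as the Hessian, so it cannot be treated as a lower order term. We estimate it by a separate argument, based on the maximum principle, which is not limited to $p\le2$.

\begin{thm}\label{thm:vert}
Let $\G$ and $\Omega$ be as in Theorem~\ref{thm:main}, and let $1<p<\infty$. For every $f\in L^p(\Omega)$, the solution $u\in S_0^{1,p}(\Omega)$ of $-\DH u=f$ satisfies
\begin{equation}\label{eq:vert}
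 \|Tu\|_{L^p(\Omega)}\le C_p\|f\|_{L^p(\Omega)},
\end{equation}
where $C_p$ depends only on $\G$ and $p$.
\end{thm}

The key fact is Proposition~\ref{prop:lip}: a harmonic function vanishing on a portion of a convex boundary has bounded vertical gradient there, with a scale invariant bound that is uniform over all convex sets.

The Heisenberg group $\bH^n$ corresponds to $m=2n$, $k=1$, with horizontal fields $X_j=\partial_{x_j}-\frac{y_j}{2}\partial_t$ and $Y_j=\partial_{y_j}+\frac{x_j}2\partial_t$. For compactly supported functions, Domokos and Manfredi \cite{DM} proved that $\|\nH^2u\|^2_{L^2}\le\frac{n+2}{n}\|\DH u\|^2_{L^2}$, and that the constant is sharp. (See also \cite{CM}.) For $n\ge2$, a convex boundary does not increase this constant.

\begin{thm}\label{thm:heis}
Let $n\ge2$ and let $\Omega\subset\bH^n$ be bounded, open and convex. Then the solution $u\in S_0^{1,2}(\Omega)$ of $-\DH u=f$ satisfies
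\begin{equation}\label{eq:heis}
 \int_\Omega|\nH^2u|^2\le\frac{n+2}{n}\int_\Omega f^2,\qquad\forall f\in L^2(\Omega),
\end{equation}
and the constant is optimal for every such $\Omega$.
\end{thm}

\begin{rem}
In $\bH^1$, Theorem~\ref{thm:main} gives \eqref{eq:heis} with some absolute constant. We do not know whether it can be taken equal to $3$.
\end{rem}

\begin{rem}
As in \cite{Talenti,DM}, Theorem~\ref{thm:heis} applies to equations with measurable coefficients. Let $A=(a_{ij})$ be a bounded measurable $2n\times 2n$ matrix on $\Omega$, with $\tr A\ge c>0$ and $(2n-1+\varepsilon)|A|^2\le(\tr A)^2$ for some $\frac{2}{n+2}<\varepsilon\le1$. For $\gamma=\tr A/|A|^2$ we have $|I-\gamma A|^2\le1-\varepsilon$. Hence, if $\cG$ is the solution operator, $g\mapsto\gamma f-(I-\gamma A):\nH^2\cG g$ is a contraction of $L^2(\Omega)$. Its fixed point yields the unique $u\in S^{1,2}_0(\Omega)$ with $\nH^2u\in L^2(\Omega)$ and $-A:\nH^2u=f$.
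\end{rem}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the facts from potential theory that we use, and an elementary lemma on convex sets. In Section~\ref{sec:boundary} we prove the boundary estimate for harmonic functions, from which we derive Theorem~\ref{thm:vert} in Section~\ref{sec:vert}. Section~\ref{sec:L2} contains the case $p=2$ of Theorem~\ref{thm:main} and the proof of Theorem~\ref{thm:heis}. The remaining exponents are treated in Section~\ref{sec:Lp}, and Proposition~\ref{prop:sharp} is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Points of $\G$ are denoted by $\xi,\eta$. We let $d$ be the Carnot-Carath\'eodory distance, $B(\xi,r)$ its open balls, and $B_r=B(0,r)$. The Lebesgue measure of $B(\xi,r)$ is a constant times $r^Q$, where $Q=m+2k\ge4$. The dilations are $(x,t)\mapsto(\lambda x,\lambda^2t)$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $\G$, and on $p$ when it appears. Throughout, $\Omega$ is bounded, open and convex.

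The commutators $T_{ij}=[X_i,X_j]=b(e_i,e_j)\cdot\partial_t$ commute with all the $X_l$. If $\ell(x,t)=\alpha\cdot x+\beta\cdot t+\ell(0)$ is an affine function, then
\begin{equation}\label{eq:affine}
 X_j\ell=\alpha_j+\tfrac12\beta\cdot b(x,e_j),\qquad X_iX_j\ell=\tfrac12\beta\cdot b(e_i,e_j).
\end{equation}
Thus $\nH^2\ell$ is skew-symmetric, and in particular $\DH\ell=0$.

\subsection{Potential theory}

A continuous function $w$ is \emph{harmonic} if $\DH w=0$, and \emph{subharmonic} if $\DH w\ge0$, in the sense of distributions. We use the following known facts. See \cite{Folland} for (P1), and \cite[Chapters 5--9]{BLU} for (P2)--(P4).

\begin{enumerate}
\item[(P1)] The fundamental solution of $-\DH$ satisfies $0<\Gamma(\xi,\eta)\le Cd(\xi,\eta)^{2-Q}$. Letting $\Gamma f=\int\Gamma(\cdot,\eta)f(\eta)\,d\eta$, it holds $\|T\Gamma f\|_{L^p(\G)}\le C\|f\|_{L^p(\G)}$ for $1<p<\infty$ and $f$ bounded with compact support.

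\item[(P2)] Harmonic functions are smooth and obey the maximum principle. If $h$ is harmonic in $B(\xi,r)$, then
\[
 r|\nH h(\xi)|+r^2|\nH^2h(\xi)|+r^2|Th(\xi)|\le C\sup_{B(\xi,r)}|h| .
\]

\item[(P3)] The maximum of two subharmonic functions is subharmonic. If $w\ge0$ is subharmonic in $B(\xi,r)$, then $w(\xi)\le Cr^{-Q}\int_{B(\xi,r)}w$.

\item[(P4)] The Green function of $\Omega$ is $G(\xi,\eta)=\Gamma(\xi,\eta)-H(\xi,\eta)$, where $H(\cdot,\eta)$ is harmonic in $\Omega$, continuous on $\overline\Omega$, and equal to $\Gamma(\cdot,\eta)$ on $\partial\Omega$. It is symmetric and $0\le G\le\Gamma$. For bounded $f$, the potential $\cG f=\int_\Omega G(\cdot,\eta)f(\eta)\,d\eta$ is the only $u\in C(\overline\Omega)$ with $-\DH u=f$ in $\Omega$ and $u=0$ on $\partial\Omega$.

\item[(P5)] Let $h$ be harmonic in $\Omega$ near a point $\xi_0\in\partial\Omega$ around which $\partial\Omega$ is smooth and non-characteristic. If, near $\xi_0$, $h$ has bounded horizontal gradient and vanishes continuously on $\partial\Omega$, then it is $C^\infty$ up to the boundary near $\xi_0$. (See \cite{KN,Derridj}, and \cite[Section 3]{BGM} for this formulation.)
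\end{enumerate}

In (P4) we used that all boundary points are regular for the Dirichlet problem. This follows from the exterior cone criterion \cite{HH}. Indeed, if $0\in\partial\Omega$ and $\alpha\cdot x+\beta\cdot t>0$ on $\Omega$, the set $\{\alpha\cdot x\le0,\ \beta\cdot t\le0\}$ is dilation invariant, has non-empty interior, and misses $\Omega$.

We set $G(\xi,\eta)=0$ if $\xi$ or $\eta$ is outside $\Omega$, and we extend $\cG f$ by zero. Since $\Gamma$ is locally integrable, $\cG$ is bounded on every $L^p(\Omega)$.

\begin{lem}\label{lem:sub}
Let $w\ge0$ be continuous on an open set $U$, and subharmonic on $\{w>0\}$. Then $w$ is subharmonic on $U$ and, if $B(\xi,r)\subset U$,
\begin{equation}\label{eq:half}
 w(\xi)^{1/2}\le Cr^{-Q}\int_{B(\xi,r)}w^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
For $\varepsilon>0$, the function $(w-\varepsilon)_+$ is subharmonic on the open sets $\{w>0\}$ and $\{w<\varepsilon\}$, which cover $U$. Letting $\varepsilon\to0$ gives the first claim.

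For the second, we may decrease $r$ and assume that $w$ is continuous on the closed ball, with $w(\xi)>0$. Let $\eta$ maximize $(r-d(\xi,\eta))^{2Q}w(\eta)$ on it, and set $\rho=r-d(\xi,\eta)$. Then $w\le4^Qw(\eta)$ on $B(\eta,\rho/2)$, so (P3) gives $w(\eta)\le C\rho^{-Q}w(\eta)^{1/2}\int_{B(\xi,r)} w^{1/2}$. Since $r^Qw(\xi)^{1/2}\le\rho^Qw(\eta)^{1/2}$, we obtain \eqref{eq:half}.
\end{proof}

\subsection{Distances from the boundary}

Let $\delta(\xi)$ and $e(\xi)$ be the Carnot-Carath\'eodory distance and the Euclidean distance, respectively, from $\xi$ to $\G\setminus\Omega$. The $X_i$ have locally bounded coefficients, so that
\begin{equation}\label{eq:dist}
 |\xi-\eta|\le Cd(\xi,\eta),\qquad\forall\xi,\eta\in B_2 .
\end{equation}

\begin{lem}\label{lem:layer}
It holds $\int_{\Omega\cap B_1}e^{-1/2}\le C$. Moreover, for every ball and every $0<a\le\frac12$,
\begin{equation}\label{eq:layer}
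 \int_{\Omega\cap B(\xi,r)}\delta^{-a}\le Cr^{Q-a}.
\end{equation}
\end{lem}

\begin{proof}
Let $N=m+k$ and $s>0$. If $\xi\in\Omega$ and $e(\xi)<s$, one of the $2N$ points obtained by moving $\xi$ by $\pm\sqrt N s$ along a coordinate axis is outside $\Omega$. Otherwise $\Omega$ would contain their convex hull, and hence the Euclidean ball of radius $s$ around $\xi$. As $\Omega$ meets each line in an interval, Fubini's theorem gives $|\{\xi\in\Omega\cap B_1: e(\xi)<s\}|\le Cs$. This proves the first claim.

By a translation and a dilation, it suffices to prove \eqref{eq:layer} for the ball $B_1$. There $\delta\ge c\min\{e,1\}$ by \eqref{eq:dist}, and thus $\delta^{-a}\le C(1+e^{-1/2})$.
\end{proof}

\section{Boundary estimates for harmonic functions}\label{sec:boundary}

We first show that harmonic functions vanishing on a convex boundary decay linearly in the Euclidean distance. Near a characteristic point this is stronger than linear decay in $\delta$. The proof is a De Giorgi iteration, in the spirit of the box argument for the boundary Harnack principle (see \cite{Aikawa}).

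\begin{lem}\label{lem:linear}
There is $\Lambda>0$, depending only on $\G$, with the following property. Let $\ell$ be an affine function whose Euclidean gradient has length one. Let $w$ be subharmonic in $B_1$, with $0\le w\le1$ and $w=0$ on $\{\ell\le0\}$. Then $w\le\Lambda\ell_+$ in $B_{3/4}$.
\end{lem}

\begin{proof}
For $j\ge0$ set
\[
 r_j=\tfrac34+2^{-j-2},\qquad w_j=\big(w-\Lambda(1-2^{-j})\ell_+\big)_+,\qquad a_j=\sup_{B_{r_j}}w_j .
\]
The set $\{w_j>0\}$ is contained in $\{\ell>0\}$, where $\ell_+$ is harmonic. Hence $w_j$ is subharmonic in $B_1$ by Lemma~\ref{lem:sub}.

Where $w_{j+1}>0$ we have $w_j=w_{j+1}+2^{-j-1}\Lambda\ell$. Thus, in $B_{r_j}$, the function $w_{j+1}$ is at most $a_j$ and vanishes outside the slab $\{0<\ell<2^{j+1}a_j/\Lambda\}$. This slab meets $B_1$ in a set of measure at most $C2^ja_j/\Lambda$. Applying (P3) on balls of radius $r_j-r_{j+1}=2^{-j-3}$, we obtain
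\[
 a_{j+1}\le C_0\Lambda^{-1}2^{(Q+1)j}a_j^2,
\]
with $C_0$ depending only on $\G$. Choose $\Lambda=2^{Q+1}C_0$. Since $a_0\le1$, induction gives $a_j\le2^{-(Q+1)j}$, and we conclude by letting $j\to\infty$.
\end{proof}

Together with interior estimates, this bounds $Th$ only by $1/e$. We remove the singularity by observing, in the manner of Domar \cite{Domar}, that a subharmonic function with such a majorant is locally bounded.

\begin{prop}\label{prop:lip}
Let $\xi_0\in\G$ and $r>0$. Let $h$ be continuous in $B(\xi_0,r)$, harmonic in $\Omega\cap B(\xi_0,r)$, and zero outside $\Omega$. Let $M=\sup_{B(\xi_0,r)}|h|$. Then
\begin{gather}
 r|\nH h|+r^2|Th|\le CM\qquad\text{in }\Omega\cap B(\xi_0,r/4),\label{eq:grad}\\
 |h(\xi)-h(\eta)|\le CM\,d(\xi,\eta)/r,\qquad\forall\xi,\eta\in B(\xi_0,r/8).\label{eq:lip}
\end{gather}
\end{prop}

\begin{proof}
By invariance of the class of convex sets, we may assume $\xi_0=0$ and $r=M=1$. The function $|h|$ is subharmonic in $B_1$ by Lemma~\ref{lem:sub}. Given $\xi\in\Omega$, a supporting hyperplane at a Euclidean nearest point of $\partial\Omega$ provides an affine function $\ell$ with unit gradient, positive in $\Omega$, such that $\ell(\xi)=e(\xi)$. Hence Lemma~\ref{lem:linear} gives
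\begin{equation}\label{eq:decay}
 |h|\le\Lambda e\qquad\text{in }B_{3/4}.
\end{equation}

Let $\xi\in\Omega\cap B_{2/3}$ and $\rho=c\min\{e(\xi),1\}$. If $c$ is small, \eqref{eq:dist} shows that $B(\xi,\rho)\subset\Omega\cap B_{3/4}$ and that $e\le2e(\xi)$ on this ball. By \eqref{eq:decay} and $|h|\le1$, we have $|h|\le C\rho$ there. Then (P2) yields
\begin{equation}\label{eq:rough}
 |\nH h|\le C,\qquad |Th|\le C(1+e^{-1})\qquad\text{in }\Omega\cap B_{2/3}.
\end{equation}

Fix a unit vector $\tau\in\R^k$ and let $\xi_s=\xi+(0,s\tau)$. The map $\xi\mapsto\xi_s$ is a left translation, and $d(\xi,\xi_s)\le C\sqrt s$. Take $s>0$ so small that the segment $[\xi,\xi_s]$ lies in $B_{2/3}$ for all $\xi\in B_{1/2}$, and define
\[
 v(\xi)=\frac{h(\xi_s)-h(\xi)}{s},\qquad\xi\in B_{1/2}.
\]
If $e(\xi)\le2s$, then $e(\xi_s)\le3s$ and $|v(\xi)|\le5\Lambda$ by \eqref{eq:decay}. If $e(\xi)>2s$, then $e\ge e(\xi)/2$ on $[\xi,\xi_s]$. In this case $v$ is harmonic near $\xi$, and $|v(\xi)|\le C(1+e(\xi)^{-1})$ by \eqref{eq:rough}.

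It follows that $w=(|v|-5\Lambda)_+$ is continuous in $B_{1/2}$ and subharmonic where it is positive. It vanishes outside $\Omega$, and $\int_{B_{1/2}}w^{1/2}\le C$ by Lemma~\ref{lem:layer}. Lemma~\ref{lem:sub} then gives $w\le C$ in $B_{1/4}$, uniformly in $s$. Letting $s\to0$, we obtain \eqref{eq:grad}.

Finally, a minimizing geodesic between two points of $B_{1/8}$ stays in $B_{1/4}$. Along it, $h$ is continuous, has derivative bounded by $C$ while the geodesic is in $\Omega$, and vanishes otherwise. This proves \eqref{eq:lip}.
\end{proof}

\begin{cor}\label{cor:green}
Let $\xi\in\Omega$, $\eta\in\G$, and $\rho=d(\xi,\eta)>0$. Then
\begin{gather}
 |G(\xi,\eta)-G(\xi,\eta')|\le C\rho^{1-Q}d(\eta,\eta')\qquad\text{if }d(\eta,\eta')<\rho/16,\label{eq:G1}\\
 |\nH G(\cdot,\eta)(\xi)|\le C\rho^{1-Q},\qquad |TG(\cdot,\eta)(\xi)|\le C\rho^{-Q-1}\delta(\eta).\label{eq:G2}
\end{gather}
\end{cor}

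\begin{proof}
The first bound is \eqref{eq:lip} for $G(\xi,\cdot)$ on $B(\eta,\rho/2)$, where this function is at most $C\rho^{2-Q}$. If $\delta(\eta)<\rho/16$, we may take for $\eta'$ a nearest point of $\G\setminus\Omega$. Hence, in all cases,
\[
 G(\xi,\eta)\le C\rho^{2-Q}\min\{1,\delta(\eta)/\rho\}.
\]
The same bound, with a larger $C$, holds for $G(\cdot,\eta)$ on $B(\xi,\rho/2)$. Applying \eqref{eq:grad} on this ball gives \eqref{eq:G2}.
\end{proof}

\begin{cor}\label{cor:exist}
If $f\in C^\infty_c(\Omega)$, then $\nH\cG f$ and $T\cG f$ are bounded in $\Omega$. If $f\in L^p(\Omega)$, $1<p<\infty$, then $\cG f$ is the only solution of $-\DH u=f$ in $S^{1,p}_0(\Omega)$.
\end{cor}

\begin{proof}
Let $f\in C^\infty_c(\Omega)$. Then $\cG f$ is smooth in $\Omega$ and harmonic near $\partial\Omega$, so the first claim follows from \eqref{eq:grad}. In particular, $\cG f$ is Euclidean Lipschitz and vanishes on $\partial\Omega$. Thus it belongs to $S^{1,q}_0(\Omega)$ for all $q<\infty$. By \eqref{eq:G2}, $\|\nH\cG f\|_{L^p}\le C\diam(\Omega)\|f\|_{L^p}$. By density, $\cG f$ is a solution in $S_0^{1,p}(\Omega)$ for every $f\in L^p(\Omega)$.

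Let now $u\in S^{1,p}_0(\Omega)$ satisfy $\DH u=0$, and let $g\in C^\infty_c(\Omega)$. Approximating $u$ by test functions, we get $\int ug=\int\nH u\cdot\nH\cG g$. The last integral vanishes because $\cG g\in S^{1,p'}_0(\Omega)$. Hence $u=0$.
\end{proof}

\section{Estimates for the vertical derivatives}\label{sec:vert}

We now compare $\cG$ with $\Gamma$ on Whitney balls. The error is an integral operator whose kernel has no singularity on the diagonal.

\begin{lem}\label{lem:schur}
For $1<p<\infty$, the integral operator with kernel
\[
 K(\xi,\eta)=\frac{\delta(\eta)}{(\delta(\xi)+d(\xi,\eta))^{Q+1}},\qquad\xi,\eta\in\Omega,
\]
has norm at most $C$ on $L^p(\Omega)$.
\end{lem}

\begin{proof}
Let $0<a\le\frac12$. Since $\delta(\eta)\le\delta(\xi)+d(\xi,\eta)$, we have
\[
 \int_\Omega K(\xi,\eta)\delta(\eta)^{-a}\,d\eta\le\int_\G\frac{d\eta}{(\delta(\xi)+d(\xi,\eta))^{Q+a}}\le C_a\delta(\xi)^{-a}.
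\]
Also $\delta(\xi)+d(\xi,\eta)\ge\max\{\delta(\eta),d(\xi,\eta)\}$. Using \eqref{eq:layer} on the balls $B(\eta,2^i\delta(\eta))$, we get
\[
 \int_\Omega K(\xi,\eta)\delta(\xi)^{-a}\,d\xi\le C\sum_{i\ge0}\frac{\delta(\eta)}{(2^i\delta(\eta))^{Q+1}}\,(2^i\delta(\eta))^{Q-a}\le C\delta(\eta)^{-a}.
\]
Let $\theta=1/(2\max\{p,p'\})$. Taking $a=\theta p'$ in the first estimate and $a=\theta p$ in the second, we conclude by Schur's test with the weight $\delta^{-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vert}]
By Corollary~\ref{cor:exist} and density, we may assume that $f\in C_c^\infty(\Omega)$ and $u=\cG f$. Choose a maximal disjoint family of balls $B(\xi_j,\delta(\xi_j)/50)$, $\xi_j\in\Omega$, and let $r_j=\delta(\xi_j)/10$. Then the balls $U_j=B(\xi_j,r_j)$ cover $\Omega$, and the balls $U_j^*=B(\xi_j,3r_j)$ have overlap at most $C$. Letting $f_j=f\mathbf 1_{U_j^*}$, we write
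\[
 u=\Gamma f_j-\int_{U_j^*}H(\cdot,\eta)f(\eta)\,d\eta+\int_{\Omega\setminus U_j^*}G(\cdot,\eta)f(\eta)\,d\eta .
\]
Fix $\xi\in U_j$, so that $9r_j\le\delta(\xi)\le11r_j$.

If $\eta\in U_j^*$, then $\delta(\eta)\ge7r_j$, and the maximum principle gives $0\le H(\cdot,\eta)\le Cr_j^{2-Q}$ in $\Omega$. By (P2),
\[
 |TH(\cdot,\eta)(\xi)|\le Cr_j^{-Q}\le CK(\xi,\eta).
\]
If $\eta\in\Omega\setminus U_j^*$, then $d(\xi,\eta)\ge2r_j\ge c\,\delta(\xi)$, and \eqref{eq:G2} gives $|TG(\cdot,\eta)(\xi)|\le CK(\xi,\eta)$. Therefore
\[
 |Tu|\le|T\Gamma f_j|+C\int_\Omega K(\cdot,\eta)|f(\eta)|\,d\eta\qquad\text{a.e.\ in }U_j .
\]
By (P1) and Lemma~\ref{lem:schur}, we conclude that
\[
 \|Tu\|_{L^p(\Omega)}^p\le C\sum_j\|f_j\|_{L^p}^p+C\|f\|_{L^p}^p\le C\|f\|^p_{L^p}.\qedhere
\]
\end{proof}

\section{Second order estimates in $L^2$}\label{sec:L2}

We integrate a Bochner identity, as in \cite{Garofalo}, but we do so on polytopes. There the boundary term vanishes, and the points where the solution may fail to be smooth form a set of zero capacity. Exact identities on polygons are classical \cite{Grisvard}, and polytopes were used for Hardy inequalities on convex subsets of $\bH^n$ in \cite{Larson}.

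\begin{lem}\label{lem:poly}
Let $\Omega$ be a bounded open convex polytope, $f\in C^\infty_c(\Omega)$, and $u=\cG f$. Then $\nH^2u\in L^2(\Omega)$, and
\begin{equation}\label{eq:poly}
 \int_\Omega|\nH^2u|^2=\int_\Omega f^2+\sum_{i,j=1}^m\int_\Omega(T_{ij}u)^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $u_i=X_iu$ and $u_{ij}=X_iX_ju$, and use the same notation for other functions. Set
\[
 W_i=u_i\DH u-\sum_ju_j(2u_{ji}-u_{ij}).
\]
Since $T_{ij}$ commutes with $X_i$, we have $2X_iX_jX_i-X_i^2X_j=X_jX_i^2$. Hence the third order terms cancel in $\sum_iX_iW_i$. Using $T_{ij}u=u_{ij}-u_{ji}$, we find
\begin{equation}\label{eq:bochner}
 \sum_iX_iW_i=(\DH u)^2+|\nH^2u|^2-2\sum_{i,j}u_{ij}u_{ji}=f^2-|\nH^2u|^2+\sum_{i,j}(T_{ij}u)^2 .
\end{equation}

Let $E\subset\partial\Omega$ consist of the faces of codimension at least two in $\R^{m+k}$, together with the characteristic points of the facets. Consider a facet contained in $\{\ell=0\}$, with $\ell$ as in \eqref{eq:affine}. If $\beta=0$, it has no characteristic points. If $\beta\ne0$, the skew-symmetric form $\beta\cdot b$ is non-zero and so has rank at least two. By \eqref{eq:affine}, $\{\nH\ell=0\}$ is then empty or an affine subspace of codimension at least two. Thus $E$ lies in a finite union of affine subspaces of codimension two.

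By Corollary~\ref{cor:exist} and (P5), $u$ is smooth on $\overline\Omega\setminus E$. Near a point of a facet outside $E$ we can write $u=\ell v$, with $v$ smooth. On the facet,
\begin{equation}\label{eq:facet}
 u_i=v\ell_i,\qquad u_{ij}=v\ell_{ij}+\ell_iv_j+\ell_jv_i .
\end{equation}
As $(\ell_{ij})$ is skew-symmetric, this gives $\DH u=2\nH\ell\cdot\nH v$ and $\sum_{i,j}\ell_i\ell_ju_{ij}=2|\nH\ell|^2\,\nH\ell\cdot\nH v$. Therefore the flux of $\sum_iW_iX_i$ vanishes:
\[
 \sum_i\ell_iW_i=v\Big(|\nH\ell|^2\DH u-\sum_{i,j}\ell_i\ell_ju_{ij}\Big)=0 .
\]

For each of the subspaces covering $E$, with Euclidean distance function $\sigma$, consider the cut-off $\min\{1,\log_+(\sigma/\varepsilon^2)/\log(1/\varepsilon)\}$. Let $\varphi_\varepsilon$ be the product of these functions. It is Lipschitz and vanishes near $E$. Moreover, as $\varepsilon\to0$, we have $\varphi_\varepsilon\to1$ a.e.\ and $\|\nH\varphi_\varepsilon\|_{L^2(\Omega)}\to0$. The $X_i$ are divergence free, so the divergence theorem and \eqref{eq:bochner} yield
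\[
 \int_\Omega\varphi_\varepsilon^2|\nH^2u|^2=\int_\Omega\varphi_\varepsilon^2\Big(f^2+\sum_{i,j}(T_{ij}u)^2\Big)+2\int_\Omega\varphi_\varepsilon\nH\varphi_\varepsilon\cdot W .
\]
The last term is bounded in absolute value by
\[
 C\|\nH u\|_{L^\infty}\|\nH\varphi_\varepsilon\|_{L^2}\|\varphi_\varepsilon\nH^2u\|_{L^2}.
\]
Since $\nH u$ and $Tu$ are bounded, $\|\varphi_\varepsilon\nH^2u\|_{L^2}$ stays bounded as $\varepsilon\to0$. Hence $\nH^2u\in L^2(\Omega)$, the last term tends to zero, and \eqref{eq:poly} follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} for $p=2$]
By density, we may assume that $f\in C^\infty_c(\Omega)$. Let $(\Omega_l)_l$ be an increasing sequence of open convex polytopes containing $\supp f$, with union $\Omega$. Let $u^{(l)}$ be the Green potential of $f$ in $\Omega_l$. By Lemma~\ref{lem:poly} and Theorem~\ref{thm:vert},
\[
 \|\nH^2u^{(l)}\|_{L^2(\Omega_l)}\le C\|f\|_{L^2},
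\]
with $C$ independent of $l$. The function $u-u^{(l)}$ is harmonic in $\Omega_l$, and is bounded there by $\sup_{\overline\Omega\setminus\Omega_l}|u|$, which tends to zero. By (P2), $\nH^2u^{(l)}\to\nH^2u$ locally uniformly in $\Omega$. Fatou's lemma concludes the proof.
\end{proof}

In $\bH^n$, $n\ge2$, the vertical term can be estimated by a second integration by parts. Without boundary, this is the method of \cite{CM}.

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
By the approximation argument above, we may work in the setting of Lemma~\ref{lem:poly}, with $f$ real. Let $Z_j=X_j-iY_j$. The $\bar Z_j$ commute with each other, and $[Z_j,\bar Z_l]=2i\delta_{jl}T$. Hence the matrix $P_{jl}=\bar Z_jZ_lu$ has the form $P=S-i(Tu)I$, where $S$ is Hermitian and $\tr S=\DH u$. Set
\[
 V_j=(\tr P)Z_ju-\sum_lP_{lj}Z_lu .
\]
Then $\sum_j\bar Z_jV_j=(\tr P)^2-\tr(P^2)$, and so
\begin{equation}\label{eq:complex}
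 \operatorname{Re}\sum_j\bar Z_jV_j=f^2-|S|^2-n(n-1)(Tu)^2 .
\end{equation}
On a facet, write $u=\ell v$ as before, and let $a_j=Z_j\ell$. By \eqref{eq:affine}, $\bar Z_jZ_l\ell=-i\delta_{jl}T\ell$. Thus
\[
 Z_ju=va_j,\qquad P_{jl}=-i\delta_{jl}\,vT\ell+a_l\bar Z_jv+\bar a_jZ_lv .
\]
The terms containing derivatives of $v$ cancel in the flux, and we obtain
\[
 \sum_jV_j\bar Z_j\ell=-i(n-1)v^2|a|^2T\ell ,
\]
which is purely imaginary. Since $|V|\le C|\nH u||\nH^2u|\in L^2(\Omega)$, the cut-off argument of Lemma~\ref{lem:poly} shows that the integral of \eqref{eq:complex} over $\Omega$ is zero. Using $|S|^2\ge f^2/n$ and $n\ge2$, we deduce that
\[
 n^2\int_\Omega(Tu)^2\le\int_\Omega f^2 .
\]
In $\bH^n$ the last term of \eqref{eq:poly} equals $2n\int_\Omega(Tu)^2$, and \eqref{eq:heis} follows.

Any function in $C_c^\infty(\bH^n)$ can be moved into $\Omega$ by a dilation and a translation. Hence optimality follows from the result of \cite{DM} recalled in the introduction.
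\end{proof}

\section{Second order estimates in $L^p$}\label{sec:Lp}

It remains to pass from $p=2$ to smaller exponents. As in the Euclidean case \cite{Adolfsson,Fromm}, we use a local form of the $L^2$ estimate in place of pointwise bounds for the Hessian of $G$.

\begin{lem}\label{lem:local}
Under the assumptions of Proposition~\ref{prop:lip},
\[
 \int_{\Omega\cap B(\xi_0,r/8)}|\nH^2h|\le CMr^{Q-2}.
\]
\end{lem}

\begin{proof}
We may assume $\xi_0=0$ and $r=M=1$. Fix $\chi\in C^\infty_c(B_{1/4})$ equal to one on $B_{1/8}$. In $\Omega$ we have $\DH(\chi h)=2\nH\chi\cdot\nH h+h\DH\chi$. This function is supported in $B_{1/4}$, and is bounded by $C$ thanks to \eqref{eq:grad}. By (P4), $\chi h=-\cG(\DH(\chi h))$. The case $p=2$ of \eqref{eq:main} gives $\|\nH^2(\chi h)\|_{L^2(\Omega)}\le C$, and we conclude by the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
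Existence and uniqueness are contained in Corollary~\ref{cor:exist}. By Section~\ref{sec:L2}, the operator $\mathcal Sf=\mathbf 1_\Omega\nH^2\cG(\mathbf 1_\Omega f)$ has norm at most $C$ on $L^2(\G)$. Let $\kappa(\xi,\eta)=\nH^2G(\cdot,\eta)(\xi)$ for $\xi\in\Omega$, and $\kappa(\xi,\eta)=0$ otherwise. By (P2), $\mathcal Sf(\xi)=\int\kappa(\xi,\eta)f(\eta)\,d\eta$ for $\xi\notin\supp f$. We claim that, for all $\eta\ne\eta'$ in $\G$,
\begin{equation}\label{eq:hormander}
 \int_{\{d(\xi,\eta)\ge64d(\eta,\eta')\}}|\kappa(\xi,\eta)-\kappa(\xi,\eta')|\,d\xi\le C .
\end{equation}

Let $s=d(\eta,\eta')$, $h=G(\cdot,\eta)-G(\cdot,\eta')$, and $R\ge64s$. The annulus $A_R=\{R\le d(\cdot,\eta)<2R\}$ is covered by at most $C$ balls $B(\xi_0,R/16)$ with $\xi_0\in A_R$. On each $B(\xi_0,R/2)$ the function $h$ satisfies the assumptions of Proposition~\ref{prop:lip}, and $|h|\le CsR^{1-Q}$ by \eqref{eq:G1}. Thus Lemma~\ref{lem:local} gives
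\[
 \int_{\Omega\cap A_R}|\nH^2h|\le Cs/R .
\]
Summing over $R=2^is$, $i\ge6$, we obtain \eqref{eq:hormander}.

We now apply the Calder\'on-Zygmund theorem on the doubling space $(\G,d)$ \cite[Chapter I, \S5]{Stein}. It states that an $L^2$ bounded operator whose kernel satisfies \eqref{eq:hormander} is of weak type $(1,1)$, and is bounded on $L^p$ for $1<p\le2$. The resulting constants depend only on $p$, on the doubling constant, on the $L^2$ norm and on the constant in \eqref{eq:hormander}. This proves \eqref{eq:weak}, and \eqref{eq:main} for $f\in L^2(\Omega)$. The general case follows by density.
\end{proof}

\appendix
\section{Counterexamples}

This appendix contains the proof of Proposition~\ref{prop:sharp}. Both examples come from the plane, since $X_1$ and $X_2$ act as $\partial_{x_1}$ and $\partial_{x_2}$ on functions of $(x_1,x_2)$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(i)]
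Let $\gamma=2-2/p\in(1,2)$ and $z=x_1+ix_2$. Let $\Omega$ be the intersection of the convex wedge $\{0<\arg z<\pi/\gamma\}$ with the Euclidean unit ball. Choose $\chi$ smooth, compactly supported in this ball, and equal to one near the origin. Then $u=\chi\operatorname{Im}z^\gamma$ vanishes on $\partial\Omega$, and $\DH u$ is bounded in $\Omega$. Near the origin $|\nH^2u|^p$ is a positive multiple of $|z|^{-2}$, which is not integrable on $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(ii)]
The Engel algebra has a basis $e_1,\dots,e_4$ whose only non-trivial brackets are $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$. In exponential coordinates, the horizontal fields are
\[
 X_1=\partial_1-\frac{x_2}2\partial_3-\Big(\frac{x_3}2+\frac{x_1x_2}{12}\Big)\partial_4,\qquad X_2=\partial_2+\frac{x_1}2\partial_3+\frac{x_1^2}{12}\partial_4 .
\]
The left translation by $\exp(\lambda e_2)$ is
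\[
 x\mapsto\Big(x_1,\ x_2+\lambda,\ x_3-\frac{\lambda x_1}2,\ x_4+\frac{\lambda x_1^2}{12}\Big).
\]
Given $L,\varepsilon>0$, take $\lambda=12L/\varepsilon$. This translation maps $D_\varepsilon=\{x_2+Lx_1^2+\varepsilon x_4>0\}$ onto a half-space.

Assume by contradiction that the inequality holds with a constant $C$. Intersecting the half-space with large Euclidean balls, we see that it also holds on $D_\varepsilon$, for all $u\in C^\infty_c(\R^4)$ vanishing on $\partial D_\varepsilon$. Let $\Pi_L=\{x_2+Lx_1^2>0\}\subset\R^2$, and let $v\in C_c^\infty(\R^2)$ vanish on $\partial\Pi_L$. Fix a non-zero $\chi\in C^\infty_c(\R^2)$, and apply the inequality to
\[
 u(x)=v(x_1,x_2+\varepsilon x_4)\,\chi(x_3/R,x_4/R^2).
\]
Let first $\varepsilon\to0$. For bounded $(x_1,x_2)$, the first and second horizontal derivatives of the second factor are $O(1/R)$. Dividing by $R^{3/2}$ and letting $R\to\infty$, we get
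\begin{equation}\label{eq:plane}
 \|D^2v\|_{L^2(\Pi_L)}\le C\|\Delta v\|_{L^2(\Pi_L)},
\end{equation}
with $C$ independent of $L$.

Let now $L=1/(4\mu^2)$ and $\zeta=x_2+\mu^2+ix_1$, so that $\Pi_L=\{\operatorname{Re}\sqrt\zeta>\mu\}$. Fix $\psi\in C^\infty_c(\R^2)$ equal to one on the unit disc. The function $v=\psi\,(\operatorname{Re}\sqrt\zeta-\mu)$ on $\overline{\Pi_L}$ extends to an element of $C_c^\infty(\R^2)$, and vanishes on $\partial\Pi_L$. As $\mu\to0$, the right-hand side of \eqref{eq:plane} stays bounded. On the other hand, $|D^2v|^2$ is a fixed multiple of $|\zeta|^{-3}$ on the upper half of the unit disc, so the left-hand side tends to $+\infty$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adolfsson} V.~Adolfsson, \emph{$L^p$-integrability of the second order derivatives of Green potentials in convex domains}, Pacific J. Math. 159 (1993), 201--225.

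\bibitem{Aikawa} H.~Aikawa, \emph{Boundary Harnack principle and Martin boundary for a uniform domain}, J. Math. Soc. Japan 53 (2001), 119--145.

\bibitem{BCC} A.~Baldi, G.~Citti and G.~Cupini, \emph{Schauder estimates at the boundary for sub-Laplacians in Carnot groups}, arXiv:1610.03270.

\bibitem{BGM} A.~Banerjee, N.~Garofalo and I.~H.~Munive, \emph{Higher order boundary Schauder estimates in Carnot groups}, arXiv:2210.12950.

\bibitem{BLU} A.~Bonfiglioli, E.~Lanconelli and F.~Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem{CGN02} L.~Capogna, N.~Garofalo and D.-M.~Nhieu, \emph{Properties of harmonic measures in the Dirichlet problem for nilpotent Lie groups of Heisenberg type}, Amer. J. Math. 124 (2002), 273--306.

\bibitem{CGN08} L.~Capogna, N.~Garofalo and D.-M.~Nhieu, \emph{Mutual absolute continuity of harmonic and surface measures for H\"ormander type operators}, arXiv:0803.0784.

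\bibitem{CM} S.~Chanillo and J.~J.~Manfredi, \emph{Sharp global bounds for the Hessian on pseudo-Hermitian manifolds}, arXiv:0704.2833.

\bibitem{Derridj} M.~Derridj, \emph{Un probl\`eme aux limites pour une classe d'op\'erateurs du second ordre hypoelliptiques}, Ann. Inst. Fourier 21 (1971), 99--148.

\bibitem{Domar} Y.~Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957), 429--440.

\bibitem{DM} A.~Domokos and J.~J.~Manfredi, \emph{Subelliptic Cordes estimates}, Proc. Amer. Math. Soc. 133 (2005), 1047--1056.

\bibitem{Folland} G.~B.~Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975), 161--207.

\bibitem{Fromm} S.~J.~Fromm, \emph{Potential space estimates for Green potentials in convex domains}, Proc. Amer. Math. Soc. 119 (1993), 225--233.

\bibitem{Garofalo} N.~Garofalo, \emph{Geometric second derivative estimates in Carnot groups and convexity}, Manuscripta Math. 126 (2008), 353--373; arXiv:0803.1021.

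\bibitem{GV} N.~Garofalo and D.~Vassilev, \emph{Regularity near the characteristic set in the non-linear Dirichlet problem and conformal geometry of sub-Laplacians on Carnot groups}, Math. Ann. 318 (2000), 453--516.

\bibitem{Grisvard} P.~Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, 1985.

\bibitem{HH} W.~Hansen and H.~Hueber, \emph{The Dirichlet problem for sublaplacians on nilpotent Lie groups: geometric criteria for regularity}, Math. Ann. 276 (1987), 537--547.

\bibitem{Jerison} D.~Jerison, \emph{The Dirichlet problem for the Kohn Laplacian on the Heisenberg group, I and II}, J. Funct. Anal. 43 (1981), 97--142 and 224--257.

\bibitem{Kadlec} J.~Kadlec, \emph{The regularity of the solution of the Poisson problem in a domain whose boundary is similar to that of a convex domain} (Russian), Czechoslovak Math. J. 14 (1964), 386--393.

\bibitem{KN} J.~J.~Kohn and L.~Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. 18 (1965), 443--492.

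\bibitem{LU} E.~Lanconelli and F.~Uguzzoni, \emph{On the Poisson kernel for the Kohn Laplacian}, Rend. Mat. Appl. (7) 17 (1997), 659--677.

\bibitem{Larson} S.~Larson, \emph{Geometric Hardy inequalities for the sub-elliptic Laplacian on convex domains in the Heisenberg group}, Bull. Math. Sci. 6 (2016), 335--352.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Talenti} G.~Talenti, \emph{Sopra una classe di equazioni ellittiche a coefficienti misurabili}, Ann. Mat. Pura Appl. (4) 69 (1965), 285--304.

\end{thebibliography}

\end{document}
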